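\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The regular set in the Signorini problem]
{A short proof of the regularity of the regular set in the Signorini
problem with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garofalo, Petrosyan and Smit
Vega Garcia that, in the Signorini problem with Lipschitz coefficients,
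the free boundary is a $C^{1,\beta}$ graph near its regular points. One
application of the Alt--Caffarelli--Friedman formula shows that, in a
ball of radius $r$ about any free boundary point, each tangential
derivative has a sign up to an error $O(r^{4/7})$. Since $4/7>1/2$, this
both identifies the blowups and gives a rate for their directions. The
proof uses no Weiss formula, epiperimetric inequality, linearization or
boundary Harnack principle, and it yields every $\beta<1/14$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

\subsection{The problem and the standing assumptions}

The aim of this paper is to give a simpler proof of the main theorem of
\cite{GPS}, on the regularity of the free boundary in the Signorini (or
thin obstacle) problem with variable coefficients. We work in the
setting of that paper.

Let $n\ge2$, let $B_1$ be the unit ball of $\R^n$, and put
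$B_1^\pm=B_1\cap\{\pm x_n>0\}$ and $B_1'=B_1\cap\{x_n=0\}$. Let
$A=[a_{ij}]$ be a field of symmetric matrices in $B_1$ such that, for
some $\lambda>0$ and $Q\ge0$,
\begin{gather}
\lambda|\xi|^2\le\langle A(x)\xi,\xi\rangle\le\lambda^{-1}|\xi|^2,
\qquad |a_{ij}(x)-a_{ij}(y)|\le Q|x-y|,\label{A1}\\
a_{in}=0\quad\text{on }B_1'\text{ for }i<n.\label{A2}
\end{gather}
Given $f\in L^\infty(B_1)$, we consider a function $v\in W^{1,2}(B_1)$
that minimizes $\int_{B_1}(\langle A\nabla w,\nabla w\rangle+2fw)$ among
the functions $w$ that are nonnegative on $B_1'$ and equal to $v$ on
$\D B_1$. Such a $v$ is $C^1$ up to $B_1'$ from either side (see
Theorem~\ref{T:GS}), and it is characterized by
\begin{align}
\div(A\nabla v)=f&\quad\text{in }B_1^+\cup B_1^-,\label{S1}\\
v\ge0,\quad[\D_nv]\ge0,\quad v\,[\D_nv]=0&\quad\text{on }B_1'.\label{S2}
\end{align}
Here $[\D_nv]=\D_n^-v-\D_n^+v$, where $\D_n^\pm v$ is the limit of
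$\D_nv$ from $B_1^\pm$. The problem with a $C^{1,1}$ obstacle reduces to
this one: the obstacle is absorbed into $f$, and \eqref{A2} is obtained
by a change of variables, see \cite[Appendix~B]{GS}. The
\emph{coincidence set} and the \emph{free boundary} are
\[
\Lambda=\{x\in B_1'\mid v(x)=0\},\qquad
\Gamma=\text{the boundary of $\Lambda$ relative to $B_1'$}.
\]

\subsection{Main result}

Free boundary points are classified by the truncated frequency of
\cite{GS}. At a point $z\in\Gamma$ the two one-sided gradients of $v$
agree, and we set
\begin{align*}
v_z(x)&=v(z+A^{1/2}(z)x)-\langle\nabla v(z),A^{1/2}(z)x\rangle,\\
A_z(x)&=A^{-1/2}(z)\,A(z+A^{1/2}(z)x)\,A^{-1/2}(z).
\end{align*}
For a fixed $\delta\in(0,1)$, let
\begin{align*}
M_z(r)&=\frac1{\psi_z(r)}\int_{\D B_r}v_z^2\,
\frac{\langle A_zx,x\rangle}{|x|^2},\\
\tilde N_z(r)&=\frac r2\,e^{K'r^{(1-\delta)/2}}\frac{d}{dr}
\log\max\{M_z(r),r^{3+\delta}\}.
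\end{align*}
The constant $K'$ and the weight $\psi_z$, which is comparable to
$r^{n-1}$, are those of \cite{GS}. Their exact form will play no role.

\begin{dfn}
A point $z\in\Gamma$ is \emph{regular} if $\tilde N_z(0+)=3/2$. The set
of regular points is denoted by $\Gamma_{3/2}$.
\end{dfn}

We prove the following.

\begin{theo}\label{main}
Let $v$ solve \eqref{S1}--\eqref{S2} under the assumptions
\eqref{A1}--\eqref{A2}, let $x_0\in\Gamma_{3/2}$, and let
$0<\beta<1/14$. Then there is $\eta_0>0$ such that
$\Gamma\cap B'_{\eta_0}(x_0)\subset\Gamma_{3/2}$ and, after a rotation of
$\R^{n-1}$,
\[
\Lambda\cap B'_{\eta_0}(x_0)=
\{x_{n-1}\le g(x_1,\dots,x_{n-2})\}\cap B'_{\eta_0}(x_0)
\]
for some $g\in C^{1,\beta}(\R^{n-2})$.
\end{theo}

This is \cite[Theorem~1.2]{GPS}, where $\beta$ is an unspecified
exponent depending on $n$, $\lambda$ and $Q$. We have not tried to
optimize the value $1/14$.

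The earlier proofs follow one of three routes. The first shows that $v$
is monotone in a cone of directions and then applies a boundary Harnack
principle. It is due to Athanasopoulos, Caffarelli and Salsa \cite{ACS}
for the Laplacian. Koch, R\"uland and Shi \cite{KRS} carried it out for
Sobolev coefficients, using Carleman estimates and barriers in
Reifenberg flat slit domains. The second route, modeled on Weiss
\cite{W}, combines a monotonicity formula with an epiperimetric
inequality. The inequality was proved by contradiction in \cite{GPS} and
by Focardi and Spadaro \cite{FS}, and then by a short direct construction
by Colombo, Spolaor and Velichkov \cite{CSV}. Jeon, Petrosyan and Smit
Vega Garcia \cite{JPS} extended this route to almost minimizers. The
third is the linearization method of Andersson \cite{An}, which R\"uland
and Shi \cite{RS} combined with the epiperimetric inequality to treat
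H\"older coefficients. Several of these works allow rougher coefficients
than we do.

Our proof rests on one inequality. At \emph{every} free boundary point
$z$, and for every unit vector $e\in\R^{n-1}$,
\begin{equation}\label{key-intro}
\min\Big\{\sup_{B_r(z)}\D_ev,\ \sup_{B_r(z)}(-\D_ev)\Big\}\le Cr^{4/7}.
\end{equation}
It is obtained by applying the Alt--Caffarelli--Friedman formula once,
between the radii $r$ and $r^{6/7}$, with no iteration and no
compactness argument. The inequality says that the tangential gradient
points in almost the same direction at all points of $B_r(z)$ where it is
much larger than $r^{4/7}$. Near a regular point its size is about
$r^{1/2}$. Hence the blowups there are two-dimensional, and Liouville's
theorem identifies them. For the same reason their directions converge
at a power rate, which is the H\"older continuity of the normal to
$\Gamma$.

The closest antecedent of \eqref{key-intro} is the known fact that the
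tangential derivatives of a \emph{global} solution for the Laplacian with
subquadratic growth have a sign. This is derived from the
Alt--Caffarelli--Friedman formula, or from the underlying inequality of
Friedland and Hayman \cite{FH}, in \cite[Proposition~9.9]{PSU}, \cite{An}
and \cite[Section~2.1]{RS}. There it serves to classify blowups, and
the regularity of $\Gamma$ is obtained by other means. What is new here,
to our knowledge, is that the same argument can be applied quantitatively
to $v$ itself, and that this makes those other means unnecessary. We
borrow three further devices. Subtracting a corrector to absorb the
coefficients is akin to the splitting in \cite{KRS}. Blowing up at scales
chosen by a running maximum is standard, see \cite{CRS,RS}. The use of
complex analysis for the planar problem goes back to Lewy \cite{Le}.

\subsection{Structure of the paper}

\begin{itemize}
\item Section~\ref{S:prelim} states the two theorems that we quote. One
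is the regularity theorem of \cite{GS}, which is also the starting point
of \cite{GPS}. The other is the Alt--Caffarelli--Friedman formula.
\item Section~\ref{S:key} proves \eqref{key-intro}.
\item Section~\ref{S:blow} identifies the blowups at certain scales and
deduces that the regular set is relatively open.
\item Section~\ref{S:final} completes the proof of Theorem~\ref{main}.
\end{itemize}

\section{Notation and preliminaries}\label{S:prelim}

\subsection{Basic notation}

We write $x=(x',x_n)=(x'',x_{n-1},x_n)$ and identify $\R^{n-1}$ with
$\{x_n=0\}$. We put $B_r'(z)=B_r(z)\cap\R^{n-1}$ and omit the center when
it is the origin. The tangential gradient is
$\nabla'=(\D_1,\dots,\D_{n-1})$, and $\fint$ denotes an average. Suprema
involving the full gradient are taken off $\R^{n-1}$. The letters $C$ and
$c$ denote positive constants that may depend on $v$, $A$, $f$ and
$\beta$, but not on the point, the direction or the scale under
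consideration.

\subsection{Known results}

\begin{theo}[Garofalo--Smit Vega Garcia \cite{GS}]\label{T:GS}
Let $v$ solve \eqref{S1}--\eqref{S2} under the assumptions
\eqref{A1}--\eqref{A2}.
\begin{itemize}
\item[(a)] One has $v\in C^{1,1/2}_{\mathrm{loc}}(B_1^\pm\cup B_1')$. The
$C^{1,1/2}$ norm of $v$ in $B^\pm_{1/2}\cup B'_{1/2}$ is bounded in terms
of $n$, $\lambda$, $Q$, $\|v\|_{W^{1,2}(B_1)}$ and
$\|f\|_{L^\infty(B_1)}$.
\item[(b)] For each $z\in\Gamma$, the function $M_z$ is locally
absolutely continuous for small $r>0$, and the limit $\tilde N_z(0+)$
exists.
\end{itemize}
\end{theo}

Part (b) is needed only to express the definition of a regular point as
an order of vanishing. Let $m_z(r)=(\fint_{\D B_r}v_z^2)^{1/2}$, so that
$M_z$ is comparable to $m_z^2$. Integrating $\tilde N_z(r)/r$ gives
\begin{equation}\label{order}
\tilde N_z(0+)=\lim_{r\to0}\,
\min\Big\{\frac{\log m_z(r)}{\log r},\ \frac{3+\delta}2\Big\}.
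\end{equation}

We record some immediate consequences of part (a) and \eqref{S2}. The
equation $\div(A\nabla v)=f$ holds in all of $B_1\setminus\Lambda$. The
tangential gradient $\nabla'v$ is $C^{1/2}$ across $B_1'$. It vanishes on
$\Lambda$, where $v|_{B_1'}$ attains its minimum. At a point $z\in\Gamma$
we have $[\D_nv]=0$ by continuity, so $\nabla v(z)$ is a well-defined
multiple of $e_n$. Subtracting $\langle\nabla v(z),x\rangle$ from $v$
therefore changes neither $\Lambda$ nor $\nabla'v$ nor $[\D_nv]$. Since
$A$ is Lipschitz, it changes $f$ by a bounded function.

\begin{theo}[Alt--Caffarelli--Friedman \cite{ACF}; see
{\cite[Chapter~2]{PSU}}]\label{T:ACF}
Let $w_\pm\ge0$ be continuous subharmonic functions in $B_1$ with
$w_+w_-\equiv0$ and $w_\pm(0)=0$. Then
\[
\Phi(\rho)=\frac1{\rho^4}\int_{B_\rho}\frac{|\nabla w_+|^2}{|x|^{n-2}}
\int_{B_\rho}\frac{|\nabla w_-|^2}{|x|^{n-2}}
\]
is nondecreasing on $(0,1)$, and
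$\Phi(1/2)\le C_n\|w_+\|^2_{L^2(B_1)}\|w_-\|^2_{L^2(B_1)}$.
\end{theo}

\section{The direction of the tangential gradient}\label{S:key}

In this section we prove \eqref{key-intro}. We use Theorem~\ref{T:ACF}
only in the following well-known form.

\begin{lemma}\label{L:two}
Let $0\le w_\pm\le K$ be continuous subharmonic functions in $B_R$ with
$w_+w_-\equiv0$ and $w_\pm(0)=0$. Then
\[
\min\Big\{\sup_{B_r}w_+,\ \sup_{B_r}w_-\Big\}\le C_nK\,\frac rR,
\qquad 0<r\le R.
\]
\end{lemma}

\begin{proof}
We may assume $R=K=1$ and $r\le1/4$. Let $\bar w_\pm$ be the averages of
$w_\pm$ over $B_{2r}$. Since $w_+w_-\equiv0$, the Cauchy--Schwarz and
Poincar\'e inequalities and Theorem~\ref{T:ACF} give
\[
\bar w_+\bar w_-=-\fint_{B_{2r}}(w_+-\bar w_+)(w_--\bar w_-)
\le C_nr^2\,\Phi(2r)^{1/2}\le C_nr^2.
\]
By subharmonicity, $\sup_{B_r}w_\pm\le2^n\bar w_\pm$.
\end{proof}

\begin{prop}\label{P:key}
Inequality \eqref{key-intro} holds for all $z\in\Gamma\cap B'_{1/4}$, all
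$0<r\le1/4$, and all unit vectors $e\in\R^{n-1}$.
\end{prop}

\begin{proof}
Since $\nabla'v$ is bounded in $B_{1/2}$, it suffices to treat small $r$.
By \eqref{A2}, the matrix $A^{1/2}(z)$ maps $\R^{n-1}$ onto itself, and
it distorts lengths by a factor of at most $\lambda^{-1/2}$. We may
therefore replace $v$ by $v_z$ and $A$ by $A_z$. In other words, we
assume that $z=0$, $A(0)=I$ and $\nabla v(0)=0$. Put
\[
R=r^{6/7},\qquad t=R^{4/3},
\]
so that $r,t\le R$. In $B_{2R}$ we have $|\nabla v|\le CR^{1/2}$ by
Theorem~\ref{T:GS}(a).

We first remove the coefficients and the right-hand side. In
$B_{2R}\setminus\Lambda$ we have $\Delta v=\div F$, where
\[
F=(I-A)\nabla v+e_n\int_0^{x_n}f(x',s)\,ds,
\qquad |F|\le CR\quad\text{in }B_{2R}.
\]
The potential
\[
\phi(x)=\frac1{|\D B_1|}\int_{B_{2R}}
\frac{\langle x-y,F(y)\rangle}{|x-y|^n}\,dy
\]
is continuous, and it satisfies $\Delta\phi=\div F$ and $|\phi|\le CR^2$
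in $B_{2R}$. Thus $u=v-\phi$ is continuous in $B_{2R}$ and harmonic in
$B_{2R}\setminus\Lambda$.

Now consider the difference quotient
\[
w(x)=\frac{u(x+te)-u(x)}t,\qquad x\in B_R.
\]
Recall that $\D_ev$ is $C^{1/2}$ and vanishes on $\Lambda$, and note that
$t^{1/2}=R^2/t=R^{2/3}$. Hence, with $\ve=C_1R^{2/3}$ and $C_1$ large
enough, for all $x\in B_R$,
\begin{gather*}
|w(x)-\D_ev(x)|\le Ct^{1/2}+CR^2/t\le\ve,\\
|\D_ev(x)|\le Ct^{1/2}\le\ve
\quad\text{if }x\in\Lambda\text{ or }x+te\in\Lambda.
\end{gather*}
So wherever $|w|>2\ve$, neither $x$ nor $x+te$ lies in $\Lambda$, and $w$
is harmonic. It follows that the functions
\[
w_\pm=\max\{\pm w-2\ve,0\}
\]
are continuous and subharmonic in $B_R$, with $w_+w_-\equiv0$. They
satisfy $w_\pm\le|\D_ev|\le CR^{1/2}$, and in particular $w_\pm(0)=0$.
Since $\pm\D_ev\le w_\pm+3\ve$, Lemma~\ref{L:two} bounds the left-hand
side of \eqref{key-intro} by
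\[
CR^{1/2}\,\frac rR+3\ve\le C\big(rR^{-1/2}+R^{2/3}\big)=2Cr^{4/7}.
\qedhere
\]
\end{proof}

At points where $\nabla'v\ne0$ we write $\nn=\nabla'v/|\nabla'v|$.

\begin{cor}\label{C:dir}
Let $z\in\Gamma\cap B'_{1/4}$ and $0<r\le1/4$. If $x,y\in B_r(z)$ are
points at which $\nabla'v\neq0$, then
\[
|\nn(x)-\nn(y)|\le\frac{Cr^{4/7}}{\min\{|\nabla'v(x)|,|\nabla'v(y)|\}}.
\]
\end{cor}

\begin{proof}
Let $d=|\nn(x)-\nn(y)|$. If $d>0$, apply Proposition~\ref{P:key} with
$e=(\nn(x)-\nn(y))/d$. For this choice,
$\D_ev(x)=\frac d2|\nabla'v(x)|$ and $-\D_ev(y)=\frac d2|\nabla'v(y)|$.
\end{proof}

\section{Blowups and regular points}\label{S:blow}

In this section we blow up $v$ at scales where its gradient is large
enough for Corollary~\ref{C:dir} to be effective. We then show that, near
a regular point, all small scales are of this kind.

Fix $0<\beta<1/14$ and put
\[
\gamma=\tfrac47-\beta\in\big(\tfrac12,\tfrac47\big),\qquad r_j=2^{-j}.
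\]
For $z\in\Gamma\cap B'_{1/4}$ and $j\ge2$, let
\[
\omega_j(z)=\sup_{B_{r_j}(z)}|\nabla v-\nabla v(z)|,\qquad
\theta_j(z)=r_j^{-\gamma}\omega_j(z).
\]
By Theorem~\ref{T:GS}(a), these are continuous functions of $z$.

\begin{dfn}
The index $j$ is a \emph{record} at $z$ if $\theta_j(z)>1$ and
$\theta_j(z)>\theta_i(z)$ for all $2\le i<j$. In that case we set
\[
v_{z,j}(x)=
\frac{v(z+r_jx)-r_j\langle\nabla v(z),x\rangle}{r_j\,\omega_j(z)}.
\]
\end{dfn}

\begin{lemma}\label{L:blow}
Let $z_k\in\Gamma\cap B'_{1/4}$, and let $j_k\to\infty$ with $j_k$ a
record at $z_k$. Then a subsequence of $v_k=v_{z_k,j_k}$ converges, in
$C^1_{\mathrm{loc}}$ of each closed half-space $\{\pm x_n\ge0\}$, to
\begin{equation}\label{h}
h(x)=a\Re\big(\langle x,\nu\rangle+ib|x_n|\big)^{3/2},
\end{equation}
where $a,b>0$ and $\nu\in\R^{n-1}$ is a unit vector.
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} By the definition of a record,
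\[
\sup_{B_1}|\nabla v_k|=1,\qquad
\sup_{B_{2^i}}|\nabla v_k|\le2^{i\gamma}\quad\text{for }0\le i\le j_k-2.
\]
Moreover $v_k(0)=0$ and $\nabla v_k(0)=0$. The function $v_k$ solves
\eqref{S1}--\eqref{S2} with the matrix $A(z_k+r_{j_k}x)$ and a right-hand
side bounded by $Cr_{j_k}/\omega_{j_k}(z_k)\le Cr_{j_k}^{1-\gamma}\to0$.
By Theorem~\ref{T:GS}(a), rescaled to each ball $B_{2^i}$, a subsequence
converges in the stated sense to some $h\not\equiv0$. We may also assume
that $z_k\to z_\infty$. Then $h$ solves \eqref{S1}--\eqref{S2} in $\R^n$
with the constant matrix $A(z_\infty)$ and $f=0$, and
\begin{equation}\label{growth}
h(0)=0,\qquad\nabla h(0)=0,\qquad|\nabla h(x)|\le C(1+|x|)^\gamma.
\end{equation}

\smallskip\noindent
\emph{Step 2: reduction to the plane.} Suppose that $\nabla'h\neq0$ at
two points $x$ and $y$. For large $k$, at the points $z_k+r_{j_k}x$ and
$z_k+r_{j_k}y$ we have
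$|\nabla'v|\ge c\,\omega_{j_k}(z_k)\ge c\,r_{j_k}^\gamma$. By
Corollary~\ref{C:dir}, the values of $\nn$ at these two points differ by
at most $Cr_{j_k}^\beta\to0$. (Here $c$ and $C$ depend on $x$ and $y$.)
So $\nabla'h$ is everywhere a multiple of one unit vector $\nu$, and we
can write
\[
h(x)=U(\langle x,\nu\rangle,bx_n),\qquad
b=\big(\langle A(z_\infty)\nu,\nu\rangle/a_{nn}(z_\infty)\big)^{1/2}.
\]
By \eqref{A2} and the choice of $b$, the function $U(s,t)$ is harmonic
for $t\neq0$.

\smallskip\noindent
\emph{Step 3: the planar problem.} The odd part of $U$ in $t$ is harmonic
in $\R^2$ by reflection, so it vanishes by \eqref{growth} and Liouville's
theorem. Thus $U$ is even in $t$. On the axis $\{t=0\}$ we then have
$U_t=0$ where $U>0$, by \eqref{S2}, and $U_s=0$ where $U=0$. Hence the
holomorphic function
\[
G(\zeta)=(U_s-iU_t)^2,\qquad\zeta=s+it,\quad t>0,
\]
has continuous real boundary values, and it extends to an entire
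function. By \eqref{growth}, $G(0)=0$ and
$|G(\zeta)|\le C(1+|\zeta|)^{2\gamma}$, where $2\gamma<2$. So
$G(\zeta)=\kappa\zeta$ with $\kappa$ real and nonzero. Replacing $\nu$ by
$-\nu$ changes the sign of $\kappa$, so we may assume $\kappa>0$. Then
$U=\pm\frac23\sqrt\kappa\,\Re\zeta^{3/2}$ for $t\geq0$, and the sign is
$+$ because $U\ge0$ on the axis.
\end{proof}

We will use three properties of the limit \eqref{h}. The first follows
from homogeneity and $\sup_{B_1}|\nabla h|=1$, and the other two from the
formula.
\begin{itemize}
\item[(H1)] $\sup_{B_{1/2}}|\nabla h|=2^{-1/2}$.
\item[(H2)] $\nabla'h(e_n)$ is a positive multiple of $\nu$.
\item[(H3)] On $\R^{n-1}$, we have $h>0$ where $\langle x,\nu\rangle>0$,
and $[\D_nh]>0$ where $\langle x,\nu\rangle<0$.
\end{itemize}

\begin{cor}\label{C:persist}
There are $J\ge3$ and $c>0$ such that, whenever $j\ge J$ is a record at
$z\in\Gamma\cap B'_{1/4}$, the index $j+1$ is also a record at $z$, and
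\begin{equation}\label{nondeg}
|\nabla'v(z+r_je_n)|\ge c\,r_j^\gamma.
\end{equation}
\end{cor}

\begin{proof}
Otherwise there are records $j_k\to\infty$ at points $z_k$ such that, for
each $k$, either $\theta_{j_k+1}(z_k)\le\theta_{j_k}(z_k)$ or
$|\nabla'v_k(e_n)|\le1/k$. Along the subsequence given by
Lemma~\ref{L:blow}, however, (H1) and (H2) give
\[
\frac{\theta_{j_k+1}(z_k)}{\theta_{j_k}(z_k)}
=2^\gamma\sup_{B_{1/2}}|\nabla v_k|\to2^{\gamma-1/2}>1,
\qquad\nabla'v_k(e_n)\to\nabla'h(e_n)\ne0.\qedhere
\]
\end{proof}

\begin{prop}\label{P:open}
Suppose that $0\in\Gamma_{3/2}$. Then there are $j_0\ge J$ and
$0<\eta\le r_{j_0}/2$ such that every $j\ge j_0$ is a record at every
$z\in\Gamma\cap B'_\eta$. Moreover,
$\Gamma\cap B'_\eta\subset\Gamma_{3/2}$.
\end{prop}

\begin{proof}
If the sequence $\theta_j(0)$ were bounded, we would have
$m_0(r)\le Cr^{1+\gamma}$, and \eqref{order} would give
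$\tilde N_0(0+)>3/2$. So it is unbounded, and there is a record
$j_0\ge J$ at $0$. This amounts to finitely many strict inequalities
between continuous functions. Hence $j_0$ is a record at every
$z\in\Gamma\cap B'_\eta$ if $\eta$ is small. By
Corollary~\ref{C:persist}, so is every $j\ge j_0$.

Fix such a $z$. By Lemma~\ref{L:blow} and (H1),
$\omega_{j+1}(z)/\omega_j(z)\to2^{-1/2}$, and therefore
$\log\omega_j(z)/\log r_j\to1/2$. Next,
\[
m_z(r_j)=r_j\,\omega_j(z)
\Big(\fint_{\D B_1}v_{z,j}\big(A^{1/2}(z)x\big)^2\Big)^{1/2}.
\]
By Lemma~\ref{L:blow}, the last factor stays between two positive
constants as $j\to\infty$. Thus $\log m_z(r_j)/\log r_j\to3/2$, and $z$
is regular by \eqref{order}.
\end{proof}

\section{$C^{1,\beta}$ regularity of the free boundary near regular
points}\label{S:final}

It remains to use Corollary~\ref{C:dir} once more, this time keeping the
rate.

\begin{proof}[Proof of Theorem~\ref{main}]
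Translations along $\R^{n-1}$ and dilations preserve the assumptions and,
by \eqref{order}, the regular set. So we may assume $x_0=0$. Let $j_0$
and $\eta$ be as in Proposition~\ref{P:open}, and put
$\Gamma^*=\Gamma\cap B'_\eta$. We already know that
$\Gamma^*\subset\Gamma_{3/2}$.

\smallskip\noindent
\emph{Step 1: a H\"older continuous direction field.} For $z\in\Gamma^*$
and $j\ge j_0$, let
\[
\nu_j(z)=\nn(z+r_je_n),
\]
which is well defined by \eqref{nondeg}. Let $y,z\in\Gamma^*$ with
$|y-z|\le r_j$, and let $i\in\{j,j+1\}$. The points $z+r_je_n$ and
$y+r_ie_n$ both lie in $B_{2r_j}(z)$, so Corollary~\ref{C:dir} and
\eqref{nondeg} give
\[
|\nu_j(z)-\nu_i(y)|\le Cr_j^{4/7-\gamma}=Cr_j^\beta.
\]
Taking $y=z$ and $i=j+1$, we see that $\nu_j(z)$ converges to a unit
vector $\nu(z)$, with $|\nu_j(z)-\nu(z)|\le Cr_j^\beta$. Taking $i=j$ and
$r_{j+1}<|y-z|\le r_j$, we then obtain
\begin{equation}\label{holder}
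|\nu(y)-\nu(z)|\le C|y-z|^\beta,\qquad y,z\in\Gamma^*.
\end{equation}
In particular, if $z_k\to z$ in $\Gamma^*$ and $j_k\to\infty$, then
$\nu_{j_k}(z_k)\to\nu(z)$. By (H2), the vector $\nu$ in
Lemma~\ref{L:blow} then equals $\nu(z)$.

\smallskip\noindent
\emph{Step 2: short chords of $\Gamma$ are almost orthogonal to $\nu$.}
We claim that if $y_k\ne z_k$ are points of $\Gamma^*$, both converging
to $z\in\Gamma^*$, then
\begin{equation}\label{chord}
\Big\langle\frac{y_k-z_k}{|y_k-z_k|},\,\nu(z)\Big\rangle\to0.
\end{equation}
Choose $j_k$ so that $\xi_k=(y_k-z_k)/r_{j_k}$ satisfies
$1\le|\xi_k|<2$. Every subsequence has a further subsequence along which
$\xi_k\to\xi$ and $v_{z_k,j_k}\to h$ as in Lemma~\ref{L:blow}. Since
$y_k\in\Gamma$, both $v_{z_k,j_k}$ and $[\D_nv_{z_k,j_k}]$ vanish at
$\xi_k$. So $h$ and $[\D_nh]$ vanish at $\xi$, and (H3) forces
$\langle\xi,\nu(z)\rangle=0$. This proves \eqref{chord}.

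\smallskip\noindent
\emph{Step 3: $\Gamma$ is a Lipschitz graph.} Rotate $\R^{n-1}$ so that
$\nu(0)=e_{n-1}$, and consider the cylinder
\[
Z=\{x'\in\R^{n-1}\mid|x''|\le\rho,\ |x_{n-1}|\le\rho\}.
\]
For all small $\rho$ we have $Z\subset B'_\eta$. By \eqref{holder}, and
by \eqref{chord} applied at the origin, we also have
\begin{equation}\label{lip}
\langle\nu(z),e_{n-1}\rangle\ge\tfrac12,\qquad
|y_{n-1}-z_{n-1}|\le|y''-z''|,\qquad y,z\in\Gamma\cap Z.
\end{equation}
By Lemma~\ref{L:blow} with $z_k=0$ and by (H3), we can choose such a
$\rho=r_j$ for which $v>0$ on the top of $Z$ and $[\D_nv]>0$ on its
bottom. The bottom then lies in $\Lambda\setminus\Gamma$. So each segment
in the direction $e_{n-1}$ joining the bottom to the top meets $\Gamma$.
By \eqref{lip} it does so exactly once, at a height $g(x'')$, and $g$ is
Lipschitz. By connectedness, the part of the segment below this point
lies in $\Lambda$ and the part above it does not meet $\Lambda$. Thus
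\[
\Lambda\cap Z=\{x_{n-1}\le g(x'')\}\cap Z.
\]
When $n=2$, the function $g$ is a constant and the proof ends here.

\smallskip\noindent
\emph{Step 4: the graph is $C^{1,\beta}$.} Let $z=(z'',g(z''))$ with
$|z''|<\rho$, and let $y=(y'',g(y''))$. By \eqref{chord} with $z_k=z$,
and by \eqref{lip}, we have $\langle y-z,\nu(z)\rangle=o(|y''-z''|)$ as
$y''\to z''$. So $g$ is differentiable at $z''$, with
\[
\D_ig(z'')=-\frac{\langle\nu(z),e_i\rangle}{\langle\nu(z),e_{n-1}\rangle},
\qquad1\le i\le n-2.
\]
By \eqref{holder} and \eqref{lip}, the right-hand side is a $C^\beta$
function of $z''$. Finally, we multiply $g$ by a smooth cutoff that is
supported in $\{|x''|<\rho\}$ and equals $1$ on $\{|x''|\le\rho/2\}$.
This gives the theorem with $\eta_0=\rho/2$.
\end{proof}

\begin{thebibliography}{GPS}

\bibitem[ACF]{ACF} H.~W. Alt, L.~A. Caffarelli, and A.~Friedman,
\emph{Variational problems with two phases and their free boundaries},
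Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem[An]{An} J.~Andersson,
\emph{Optimal regularity for the Signorini problem and its free
boundary}, Invent. Math. \textbf{204} (2016), 1--82.

\bibitem[ACS]{ACS} I.~Athanasopoulos, L.~A. Caffarelli, and S.~Salsa,
\emph{The structure of the free boundary for lower dimensional obstacle
problems}, Amer. J. Math. \textbf{130} (2008), 485--498.

\bibitem[CRS]{CRS} L.~Caffarelli, X.~Ros-Oton, and J.~Serra,
\emph{Obstacle problems for integro-differential operators: regularity of
solutions and free boundaries}, Invent. Math. \textbf{208} (2017),
1155--1211.

\bibitem[CSV]{CSV} M.~Colombo, L.~Spolaor, and B.~Velichkov,
\emph{Direct epiperimetric inequalities for the thin obstacle problem and
applications}, Comm. Pure Appl. Math. \textbf{73} (2020), 384--420.

\bibitem[FS]{FS} M.~Focardi and E.~Spadaro,
\emph{An epiperimetric inequality for the thin obstacle problem},
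Adv. Differential Equations \textbf{21} (2016), 153--200.

\bibitem[FH]{FH} S.~Friedland and W.~K. Hayman,
\emph{Eigenvalue inequalities for the Dirichlet problem on spheres and
the growth of subharmonic functions}, Comment. Math. Helv. \textbf{51}
(1976), 133--161.

\bibitem[GPS]{GPS} N.~Garofalo, A.~Petrosyan, and M.~Smit Vega Garcia,
\emph{An epiperimetric inequality approach to the regularity of the free
boundary in the Signorini problem with variable coefficients},
J. Math. Pures Appl. \textbf{105} (2016), 745--787; arXiv:1501.06498.

\bibitem[GS]{GS} N.~Garofalo and M.~Smit Vega Garcia,
\emph{New monotonicity formulas and the optimal regularity in the
Signorini problem with variable coefficients}, Adv. Math. \textbf{262}
(2014), 682--750.

\bibitem[JPS]{JPS} S.~Jeon, A.~Petrosyan, and M.~Smit Vega Garcia,
\emph{Almost minimizers for the thin obstacle problem with variable
coefficients}, Interfaces Free Bound. \textbf{26} (2024);
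arXiv:2007.07349.

\bibitem[KRS]{KRS} H.~Koch, A.~R\"uland, and W.~Shi,
\emph{The variable coefficient thin obstacle problem: optimal regularity
and regularity of the regular free boundary}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{34} (2017), 845--897.

\bibitem[Le]{Le} H.~Lewy,
\emph{On the coincidence set in variational inequalities},
J. Differential Geometry \textbf{6} (1972), 497--501.

\bibitem[PSU]{PSU} A.~Petrosyan, H.~Shahgholian, and N.~Uraltseva,
\emph{Regularity of free boundaries in obstacle-type problems},
Graduate Studies in Mathematics, vol.~136, Amer. Math. Soc., 2012.

\bibitem[RS]{RS} A.~R\"uland and W.~Shi,
\emph{Optimal regularity for the thin obstacle problem with
$C^{0,\alpha}$ coefficients}, Calc. Var. Partial Differential Equations
\textbf{56} (2017); arXiv:1610.07961.

\bibitem[W]{W} G.~S. Weiss,
\emph{A homogeneity improvement approach to the obstacle problem},
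Invent. Math. \textbf{138} (1999), 23--50.

\end{thebibliography}

\end{document}
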